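\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Eb}{\overline{\mathbf{E}}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Unif}{\mathbf{Unif}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\rE}{|_{\mathbf{E}}}

\title[Conceptual Completeness for First-Order Modal Logic]{Conceptual Completeness and Duality\\ for First-Order Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

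\begin{document}

\begin{abstract}
We prove a conceptual completeness theorem and a Makkai-style duality for classical first-order modal logic with counterpart semantics. Modal quasi-pretoposes, even saturated ones, are not determined by their models. Two constructions are missing: one cuts the counterpart relation along a subobject, the other lifts it along a finite cover. Adding them leads to the notion of a \emph{modal pretopos}. We show that a Boolean modal category with quotients is conceptually complete iff it is a modal pretopos, iff it is recovered from its models and modal transformations by means of ultraproducts.
\end{abstract}

\maketitle

\section{Introduction}

The categorical treatment of a logic usually goes through two stages. The first is a representation theorem, which says that the chosen axioms prove whatever holds in all models. The second is a \emph{conceptual completeness} theorem, which says that the chosen operations build whatever is implicitly present in all models. For coherent and classical logic, the second stage is due to Makkai and Reyes~\cite{MR}: a morphism of small pretoposes is an equivalence as soon as it induces an equivalence between the categories of models. Makkai~\cite{Makkai} then showed how to reconstruct a pretopos from its models and their ultraproducts (see also~\cite{Lurie,MakkaiDef}). Conceptual completeness was later proved for intuitionistic logic~\cite{Pitts} and for continuous logic~\cite{AH}, and Makkai's theorem has been extended to geometric logic and its fragments (see~\cite{Saadia,DTY} and the references there).

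In propositional modal logic, syntax is recovered from semantics through the duality that grew out of~\cite{JT}. In first-order modal logic, to our knowledge, only the first stage has been reached. There are representation theorems for $S4$ modalities arising from adjoints~\cite{MRmodal}, and completeness theorems for sheaves~\cite{AK} and relational presheaves~\cite{GMeloni}. Ghilardi and Marqu\`es~\cite{GM} introduced \emph{modal categories}, which cover the minimal system $K$. They represented them in categories $\Rel^\bG$ of sets with counterpart relations varying over a graph $\bG$, and in~\cite{GMtop} they characterized those that embed in a power of the category of topological spaces. The second stage cannot be taken for granted: Beth's definability theorem already fails for familiar quantified modal systems~\cite{Fine}.

By analogy with the classical case, one would expect the conceptually complete modal categories to be the \emph{modal quasi-pretoposes} of~\cite{GM}, which have disjoint unions and quotients, or at least the saturated ones. This is not so. Finite sets and finite Kripke frames form two inequivalent saturated modal quasi-pretoposes, and the inclusion of the first in the second induces an equivalence between their models in every $\Rel^\bG$. The reason is that quotients allow implicit definitions of new counterpart relations. One can keep just the pairs that go from a subobject $A$ to its complement, as in the program $A?;R;\neg A?$ of dynamic logic. One can also pull a counterpart relation back along a map with boundedly finite fibres. We call these constructions \emph{cuts} and \emph{finite lifts}.

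Our main result is that nothing else is missing. For a small Boolean modal category with quotients $\bE$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\bE$ is a \emph{modal pretopos}, i.e.\ a modal quasi-pretopos with cuts and finite lifts satisfying two exactness axioms (Definition~\ref{def:pretopos});
\item $\bE$ is conceptually complete: a morphism from $\bE$ to a representable modal category is an equivalence whenever it induces an equivalence between the models in each $\Rel^\bG$ (Corollary~\ref{cor:cc});
\item $\bE$ is equivalent, by evaluation, to the category of the constructions on its models and modal transformations that preserve inclusions, direct images and ultraproducts (Theorem~\ref{thm:strong}).
\end{enumerate}
Moreover, every $\bE$ has a modal pretopos completion with the same models, and a morphism induces equivalences of models iff it induces an equivalence of completions (Theorem~\ref{thm:cc}).

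Makkai's theorem is an ingredient of (c). The Makkai--Reyes theorem, on the other hand, does not apply directly to (b). The hypothesis there concerns entire counterpart models over a fixed graph, and there is no evident way to extend an elementary embedding between two single worlds to a map of such models. We shall work with isomorphisms of worlds instead, and use Gaifman's coordinatization argument~\cite{Gaifman}.

The paper is organized as follows. Section~\ref{sec:background} collects the background, and Section~\ref{sec:pretoposes} introduces modal pretoposes with some examples. In Section~\ref{sec:completion} we build the completion. We then prove the duality theorem (Section~\ref{sec:duality}) and the conceptual completeness theorem (Section~\ref{sec:cc}). Section~\ref{sec:conclusion} lists some open problems.

\textbf{Notations.} We write $X_M$ for the value of a model $M$ at an object $X$. For a subobject $S$ of $X$ and $a\in X_M$, we write $a\in S$ or $S(a)$ when $a$ satisfies $S$ in $M$. Graphs are always small.

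\section{Background on Modal Categories}\label{sec:background}

We recall what we need from~\cite{GM}. A \emph{Boolean modal category} is a lex category $\bE$ with a pullback-stable orthogonal factorization system whose right class $\cM$ consists of monos and contains the regular monos. The $\cM$-subobjects of each $X$ form a Boolean algebra $\Sub(X)$, and pullbacks preserve the Boolean operations. Each $\Sub(X)$ carries an operator $\Diamond$ preserving finite joins, such that
\[
\Diamond f^*S\le f^*\Diamond S \quad\text{for every arrow } f,\qquad \Diamond S=m^*\Diamond\exists_mS\quad\text{for every } m\in\cM .
\]
Arrows in the left class are called \emph{surjective}, and surjective monos are called \emph{bijective}. A Boolean modal category \emph{with quotients} has in addition a class of surjective arrows $q:X\to Y$, the \emph{quotients}, satisfying $\Diamond S\le\exists_{q\times 1}\Diamond(q\times 1)^*S$ for all $Z$ and $S\in\Sub(Y\times Z)$. We assume that this class contains the isomorphisms and is closed under composition with them.

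From now on, \emph{modal category} means Boolean modal category with quotients. Plain Boolean modal categories are included, by taking isomorphisms as the only quotients. A \emph{morphism} is a lex functor preserving the factorization system, finite joins, $\Diamond$ and quotients. It is \emph{conservative} if it reflects isomorphisms. It is an \emph{equivalence} if it is an equivalence of categories and reflects quotients, so that its quasi-inverse is a morphism too.

A \emph{disjoint union} $A+B$ is an object in which $A,B$ are complementary $\cM$-subobjects with $\Diamond A\le A$ and $\Diamond B\le B$. A modal category is a \emph{quasi-pretopos} if any two objects have a disjoint union and every equivalence relation in $\Sub(X\times X)$ is the kernel of a quotient. It is \emph{saturated} if a bijective arrow $h$ is invertible whenever all the maps $(h\times 1_Z)^*$ commute with $\Diamond$.

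\subsection{Counterpart models}

Let $\bG$ be a graph. An object $X$ of $\Rel^\bG$ consists of a set $X_\alpha$ for each vertex $\alpha$ and a relation $X_e\subseteq X_\alpha\times X_\beta$ for each arrow $e:\alpha\to\beta$. Arrows of $\Rel^\bG$ are families of functions preserving the relations. This is a modal category. Its $\cM$-subobjects are families of subsets with the induced relations, and $a\in\Diamond S$ iff $(a,b)\in X_e$ for some $e$ and some $b\in S$. Its quotients are the arrows that are onto both on the sets and on the relations. A \emph{counterpart model} of $\bE$ over $\bG$ is a morphism $\bE\to\Rel^\bG$. With natural transformations as arrows, these form a category $\Mod(\bE,\bG)$.

\begin{theorem}[{\cite[\S\S5--6]{GM}}]\label{thm:GM}
Every small modal category $\bE$ has a counterpart model in which each subobject $A\ne\bot$ is non-empty at some vertex. If $\bE$ is saturated, this model is conservative.
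\end{theorem}

A \emph{model} of $\bE$ is a lex functor $M:\bE\to\Set$ preserving the factorization system and finite joins. We view it as a first-order structure, with a sort for each object, a function for each arrow and a predicate for each $\cM$-subobject. Natural transformations between models are elementary embeddings. A \emph{transition} $R:M\to N$ is what~\cite{GM} calls a modal transformation respecting quotients. It is a family of relations $R(X)\subseteq X_M\times X_N$ such that:
\begin{enumerate}[(T1)]
\item $R(1)\ne\emptyset$, and $aRb$, $a'Rb'$ imply $(a,a')R(b,b')$;
\item $aRb$ implies $f(a)Rf(b)$, for every arrow $f$;
\item $m(a)Rm(b)$ implies $aRb$, for every $m\in\cM$;
\item $aRb$ and $b\in S$ imply $a\in\Diamond S$;
\item if $q:X\to Y$ is a quotient, every pair in $R(Y)$ is the image of a pair in $R(X)$.
\end{enumerate}
The triples $(M,N,R)$ are the models of a first-order theory, so they are closed under ultraproducts. If $h:M\to M'$ and $k:N\to N'$ are elementary embeddings, the \emph{direct image} $(h\times k)R$ is a transition $M'\to N'$.

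A counterpart model over $\bG$ amounts to a model $M_\alpha$ for each vertex and a transition $R_e:M_\alpha\to M_\beta$ for each arrow $e:\alpha\to\beta$, subject to the \emph{witness condition}:
\begin{enumerate}
\item[(W)] if $a\in\Diamond S$ in $M_\alpha$, then $aR_eb$ for some $e:\alpha\to\beta$ and some $b\in S$.
\end{enumerate}
A natural transformation is a family of elementary embeddings $h_\alpha:M_\alpha\to M'_\alpha$ with $(h_\alpha\times h_\beta)R_e\subseteq R'_e$.

We write $\bP(\bE)$ for the pretopos completion of the classical theory of the models of $\bE$. It is Boolean, and its objects are quotients of finite sums of objects of $\bE$. An object $X$ of $\bE$ has $\Sub(X)$ as its lattice of subobjects in $\bP(\bE)$, and we use the notation $\Sub$ for all objects of $\bP(\bE)$. Models and elementary embeddings extend essentially uniquely to $\bP(\bE)$, and we extend them tacitly.

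\subsection{Special models}

Fix an infinite cardinal $\lambda$ bounding the size of the small modal categories under discussion, and call a set \emph{$\lambda$-small} if it has at most $\lambda$ elements. Fix also a strong limit cardinal $\kappa$ of cofinality greater than $\lambda$. A structure is \emph{special} if it has size at most $\kappa$ and is the union of an elementary chain of $\mu^+$-saturated structures indexed by the cardinals $\mu<\kappa$. For $\lambda$-small languages, the following facts are standard~\cite[\S5.1]{CK}, \cite[\S10.4]{Hodges}:
\begin{enumerate}[(S1)]
\item every $\lambda$-small structure has a special elementary extension;
\item special structures are $\lambda^+$-saturated, and their reducts are special;
\item every $\lambda$-small partial elementary map between special structures extends to an isomorphism.
\end{enumerate}
Partial elementary maps are understood to preserve sentences as well.

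\begin{lemma}[Relocation]\label{lem:reloc}
Let $R:M\to N$ be a transition and let $R_0\subseteq R$ be $\lambda$-small. Let $h$ and $k$ be partial elementary maps into $\lambda^+$-saturated models $M^*$ and $N^*$, defined on the first and on the second components of $R_0$ respectively. Then there is a $\lambda$-small transition $(h_1\times k_1)R_1:M^*\to N^*$, where $R_0\subseteq R_1\subseteq R$ and $h_1,k_1$ extend $h,k$.
\end{lemma}

\begin{proof}
Take a $\lambda$-small elementary substructure $(M_1,N_1,R_1)$ of $(M,N,R)$ containing $R_0$. By saturation, $h$ and $k$ extend to elementary embeddings of $M_1$ and $N_1$.
\end{proof}

If $N^*$ and $k$ are not prescribed, we may take for $N^*$ any special model elementarily equivalent to $N$.

\begin{lemma}\label{lem:witness}
If $M$ is $\lambda^+$-saturated and $a\in\Diamond S$ in $M$, there are a special $N$, a $\lambda$-small transition $R:M\to N$ and $b\in S$ with $aRb$.
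\end{lemma}

\begin{proof}
For each $A$ in the type of $a$ we have $A\wedge\Diamond S\neq\bot$. So Theorem~\ref{thm:GM} gives a transition relating some $a'\in A$ to some $b'\in S$. By compactness we may suppose that $a'$ has the same type as $a$. Now relocate, sending $a'$ to $a$.
\end{proof}

Let $\bG(\bE)$ be the graph whose vertices are the special models of $\bE$, one from each isomorphism class, and whose arrows are the $\lambda$-small transitions between them. By Lemma~\ref{lem:witness}, it carries a tautological counterpart model, which we call \emph{canonical}.

\section{Adding Cuts and Finite Lifts}\label{sec:pretoposes}

An object $X$ is \emph{inert} if $\Diamond\top=\bot$ in $\Sub(X)$. By (T4) and Theorem~\ref{thm:GM}, in a small modal category this means that $R(X)=\emptyset$ for every transition $R$.

A \emph{cut} of $X$ along $A\in\Sub(X)$ is a bijective arrow $c:X_A\to X$ with
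\[
\Diamond\top\le c^*A,\qquad \Diamond c^*A=\bot .
\]
Thus every pair in $R(X_A)$ goes from $A$ to $\neg A$.

A \emph{finite cover} is a surjective arrow $p:Y\to U$ whose fibres have at most $n$ elements in the internal logic, for some $n\geq1$. Given an arrow $w:W\to U$ and arrows $g_{ij}:W\to Y$ with $p\circ g_{ij}=w$ (for $1\le i,j\le n$), define $C,D\in\Sub(W)$ as follows:
\begin{itemize}
\item $C(z)$ says that $g_{ij}(z)=g_{i1}(z)$ for all $i,j$, and that the fibre of $p$ over $w(z)$ is $\{g_{11}(z),\dots,g_{n1}(z)\}$;
\item $D(z)$ says that $g_{ij}(z)=g_{1j}(z)$ for all $i,j$, and that the fibre of $p$ over $w(z)$ is $\{g_{11}(z),\dots,g_{1n}(z)\}$.
\end{itemize}
The cover $p$ is \emph{full} if these data can be chosen so that $w$ is a quotient, $\Diamond\top\le C$ and $\Diamond\neg D=\bot$. The purpose of this condition is explained by Lemma~\ref{lem:values}(iii) below.

\begin{definition}\label{def:pretopos}
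A \emph{modal pretopos} is a modal quasi-pretopos $\bE$ such that:
\begin{enumerate}[(P1)]
\item $\bE$ is a regular category whose regular epis are the quotients, disjoint unions are coproducts, and objects with $\top=\bot$ are initial;
\item every bijective arrow with inert codomain is invertible;
\item \emph{(Cuts)} for every $A\in\Sub(X)$ there are cuts $X_A$ and $X_{\neg A}$ such that the induced arrow $A+\neg A+X_A+X_{\neg A}\to X$ is a quotient;
\item \emph{(Finite lifts)} every finite cover $Y\to U$ factors as a bijective arrow $Y\to Y^\sharp$ followed by a full cover $Y^\sharp\to U$.
\end{enumerate}
\end{definition}

The inequality $\Diamond f^*S\le f^*\Diamond S$ makes disjoint unions stable under pullback. So (P1) implies that $\bE$ is a coherent category in the ordinary sense. A saturated quasi-pretopos satisfies (P1) by~\cite[\S6]{GM}. It also satisfies (P2), because a product with an inert object is inert. For saturated quasi-pretoposes, therefore, only (P3) and (P4) are at issue.

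\begin{lemma}\label{lem:values}
Let $R$ be a transition of a modal pretopos. Then:
\begin{enumerate}[(i)]
\item $R(A+B)$ is the disjoint union of $R(A)$ and $R(B)$;
\item for the cuts in {\rm(P3)}, $R(X_A)=R(X)\cap(A\times\neg A)$;
\item for a full cover $p$, we have $yRy'$ iff $p(y)Rp(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (T4) no pair goes from one summand to the other, so (T3) applies.

(ii) One inclusion holds for every cut. Conversely, by (T5) and (i), a pair of $R(X)$ comes from one of the four summands in (P3). If it goes from $A$ to $\neg A$, that summand must be $X_A$.

(iii) Suppose that $p(y)Rp(y')$. By (T5) there are $zRz'$ in $W$ lying over this pair, and by (T4) we have $C(z)$ and $D(z')$. Choose $i,j$ with $y=g_{i1}(z)$ and $y'=g_{1j}(z')$. Then $y=g_{ij}(z)$ and $y'=g_{ij}(z')$, so $yRy'$ by (T2). The converse is (T2).
\end{proof}

\vskip 2mm\noindent{\bf Example 1.} Every $\Rel^\bG$ is a modal pretopos. The object $X_A$ is obtained by intersecting the relations of $X$ with $A\times\neg A$, and $Y^\sharp$ is $Y$ with the relations pulled back from $U$. To see that $Y^\sharp\to U$ is full, let $W$ consist of the $n\times n$ matrices with entries in a single fibre. Give it the relations pulled back from $U$ and intersected with $C\times D$. $\hfill\dashv$

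\vskip 2mm\noindent{\bf Example 2.} A Boolean pretopos, with $\Diamond$ constantly $\bot$ and epis as quotients, is a modal pretopos. It has no transitions, and our theorems reduce to the classical ones in this case. $\hfill\dashv$

\vskip 2mm\noindent{\bf Example 3.} Let $\bE$ be the category of finite sets, with $\Diamond$ the identity and surjections as quotients. Let $\bF$ be the category of finite Kripke frames and relation-preserving maps, with the structure inherited from $\Rel^\bG$ for $\bG$ a single loop. Both are saturated quasi-pretoposes. The morphism $I:\bE\to\bF$ that equips a set with the identity relation is not an equivalence.

Each of the two categories has one model, up to a unique isomorphism. Each has one transition too. Indeed, (T4) forces $R(X)$ to be contained in the relation of $X$. For $\bE$, the converse follows from (T1) and (T2). For $\bF$, the frame $0\to1$ has the terminal frame as a quotient, so $0R1$ by (T5), and the converse follows from (T2).

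Hence, for both categories, there is exactly one counterpart model over $\bG$, up to a unique isomorphism, if every vertex has an outgoing arrow. Otherwise there is none. So $I$ induces an equivalence $\Mod(\bF,\bG)\to\Mod(\bE,\bG)$ for every $\bG$. $\hfill\dashv$

\section{The Completion}\label{sec:completion}

\begin{theorem}\label{thm:completion}
For every small modal category $\bE$ there are a small modal pretopos $\Eb$ and a morphism $\eta:\bE\to\Eb$ such that:
\begin{enumerate}[(i)]
\item $\Eb$ has a conservative counterpart model;
\item restriction along $\eta$ is an equivalence $\Mod(\Eb,\bG)\to\Mod(\bE,\bG)$ for every graph $\bG$;
\item $\eta$ is an equivalence iff $\bE$ is a modal pretopos.
\end{enumerate}
\end{theorem}

The rest of this section is devoted to the proof. Write $\bP=\bP(\bE)$. A \emph{link formula} on $X\in\bP$ is a finite disjunction $\rho(x,y)$ of formulae
\begin{equation}\label{eq:link}
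\exists u,v\in U\;\bigl(\varphi(x,u)\wedge uRv\wedge\psi(y,v)\bigr),
\end{equation}
where $U\in\bE$ and $\varphi,\psi\in\Sub(X\times U)$. Given a transition $R:M\to N$, we read $\varphi$ in $M$ and $\psi$ in $N$, and obtain a relation $\rho(R)\subseteq X_M\times X_N$. We call $\rho$ \emph{finitary} if, in each disjunct, the projections $\varphi\to U$ and $\psi\to U$ have fibres of bounded finite size.

For elementary embeddings $h,k$ we clearly have
\begin{equation}\label{eq:absolute}
(a,b)\in\rho(R)\iff(h(a),k(b))\in\rho((h\times k)R).
\end{equation}
Consequently, \emph{an inclusion $\rho(R)\subseteq\rho'(R)$ that holds for all arrows of $\bG(\bE)$ holds for all transitions}. Indeed, a counterexample lies in a $\lambda$-small elementary substructure of $(M,N,R)$, and by~\eqref{eq:absolute} it survives a direct image into special models.

The objects of $\Eb$ are the pairs $(X,\rho)$ with $X\in\bP$ and $\rho$ a finitary link formula on $X$. An arrow $(X,\rho)\to(X',\rho')$ is an arrow $f:X\to X'$ of $\bP$ that maps $\rho(R)$ into $\rho'(R)$ for every transition $R$. We put $\eta(X)=(X,xRy)$. Interpreting link formulae extends each counterpart model $\Phi$ of $\bE$ to a functor $\overline\Phi:\Eb\to\Rel^\bG$.

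\begin{lemma}\label{lem:structure}
$\Eb$ is a modal pretopos, and $\eta$ and all the functors $\overline\Phi$ are morphisms. If $\Phi$ is the canonical model, then $\overline\Phi$ is conservative.
\end{lemma}

\begin{proof}
Up to equivalence in all transitions, finitary link formulae are closed under the following operations:
\begin{itemize}
\item finite products, by (T1) and (T2);
\item finite unions, and intersection with $A\times B$ for $A,B\in\Sub(X)$;
\item direct image along any arrow of $\bP$;
\item inverse image along an arrow of $\bP$ with fibres of bounded finite size, and in particular along a mono.
\end{itemize}
Let $\cM$ consist of the monos of $\bP$ whose domain carries the inverse image relation. Let the quotients be the epis of $\bP$ whose codomain carries the direct image relation. Thus $\Sub(X,\rho)=\Sub(X)$. For $S\in\Sub(X)$, define $\Diamond S$ as the join, over the disjuncts~\eqref{eq:link} of $\rho$, of
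\[
\exists u\,\bigl(\varphi(x,u)\wedge(\Diamond T)(u)\bigr),\qquad\text{where } T(v)=\exists y\,(\psi(y,v)\wedge S(y)).
\]
Here $\Diamond T$ is computed in $\bE$. By (T4) and (W), every $\overline\Phi$ sends this operator to the operator $\Diamond$ of $\Rel^\bG$.

With the operations listed above, we can carry out in $\Eb$ the constructions of $\Rel^\bG$ giving finite limits, both image factorizations, finite sums, quotients of equivalence relations, and the objects $X_A$, $Y^\sharp$, $W$ of Example~1. Every $\overline\Phi$ commutes with them.

Now let $\Phi$ be canonical. Then $\overline\Phi$ is faithful and injective on each $\Sub(X)$. By the observation following~\eqref{eq:absolute}, an arrow of $\bP$ is an arrow of $\Eb$ iff it preserves the relations in this model. So $\overline\Phi$ reflects isomorphisms, $\cM$ and quotients. The arrows required by the universal properties of our constructions exist in $\bP$, and they preserve the relations because they do so in $\Rel^{\bG(\bE)}$. The remaining axioms of a modal pretopos are reflected from Example~1 in the same way. Finally, $\eta$ is a morphism by (T1)--(T3), (T5) and the definition of $\Diamond$.
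\end{proof}

\begin{lemma}\label{lem:generation}
Let $\mathcal C$ be an isomorphism-closed class of objects of $\Eb$ containing the image of $\eta$. Suppose that $\mathcal C$ is closed under $\cM$-subobjects, disjoint unions, codomains of quotients and the cuts of {\rm(P3)}. Suppose also that $Y^\sharp\in\mathcal C$ for every finite cover $Y\to U$ with $Y,U\in\mathcal C$. Then $\mathcal C$ contains all objects.
\end{lemma}

\begin{proof}
Cutting $\eta(X)$ along $\bot$ gives $(X,\bot)\in\mathcal C$ for $X\in\bE$. Taking sums and quotients gives the same for all $X\in\bP$.

Consider a disjunct~\eqref{eq:link} of a finitary formula $\rho$. Let $Z=\varphi+\psi$ in $\bP$, and let $U'\in\Sub(U)$ be the image of the projection $Z\to U$. Then $(Z,\bot)\to\eta(U')$ is a finite cover. Lift it, and cut the result along $\varphi$. This gives an object of $\mathcal C$ in which $(x,u)\in\varphi$ is related to $(y,v)\in\psi$ iff $uRv$, and no other pairs are related. The direct image of this relation along the projection $Z\to X$ is the given disjunct. So $(X,\rho)$ is a quotient of the sum of $(X,\bot)$ and these objects, one for each disjunct.
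\end{proof}

\begin{lemma}\label{lem:full}
The functor $\eta$ is faithful. If it is conservative, then it is full.
\end{lemma}

\begin{proof}
Faithfulness holds because equalizers are in $\cM$. An arrow $f:\eta(X)\to\eta(Y)$ has a graph $\Gamma\in\Sub(X\times Y)$. Since $f$ preserves the relations, $\eta$ inverts the projection $\Gamma\to X$. If this projection is invertible in $\bE$, then $f$ comes from $\bE$.
\end{proof}

The next lemma shows that a modal pretopos has enough transitions. By (T2), we may regard a transition $R$ as a functor $X\mapsto R(X)$.

\begin{lemma}\label{lem:points}
Let $\bE$ be a small modal pretopos. Let $H:\bE\to\Set$ be a coherent functor in the ordinary sense, with $H(Z)=\emptyset$ for all inert $Z$. Then $H$ is isomorphic to a transition.
\end{lemma}

\begin{proof}
We first find a transition $R$ and a natural transformation $\tau:H\to R$. Add to the theory of transitions two constants $s_e,t_e$ for each $e\in H(X)$. As axioms, take $s_eRt_e$, $f(s_e)=s_{Hf(e)}$ and $f(t_e)=t_{Hf(e)}$.

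Finitely many of these axioms involve a finite diagram in the category of elements of $H$. As $H$ is lex, this diagram has a cone, with vertex $z\in H(Z)$ say. Then $Z$ is not inert, so some transition has a pair in $R(Z)$. The images of this pair under the legs of the cone satisfy the chosen axioms. Compactness now gives $R$ and $\tau$.

Suppose that $e\in H(X)$ and that both components of $\tau(e)$ are in $A\in\Sub(X)$. We claim that $e\in H(A)$. Since $H$ preserves regular epis and unions, $e$ comes from one of the four summands in (P3). If it came from $\neg A$, $X_A$ or $X_{\neg A}$, one component of $\tau(e)$ would be in $\neg A$. This proves the claim.

Applied to the diagonal of $X\times X$, the claim shows that $\tau$ is injective. It also shows that the image of $\tau$ satisfies (T3). This image satisfies (T1), (T2) and (T5) because $H$ preserves finite products and regular epis, and it inherits (T4) from $R$. So it is a transition isomorphic to $H$.
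\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Part (i) is contained in Lemma~\ref{lem:structure}.

(ii) Models send bijective arrows to bijections. So the models of $\Eb$ are those of $\bP$, and hence those of $\bE$. Let $R'$ be a transition of $\Eb$, with restriction $R$ to $\bE$. The class of the objects such that $R'(X,\rho)=\rho(R)$ satisfies the hypotheses of Lemma~\ref{lem:generation}, by (T2), (T3), (T5) and Lemma~\ref{lem:values}. So it contains all objects. It follows that every counterpart model of $\Eb$ is isomorphic to $\overline\Phi$, where $\Phi$ is its restriction. A natural transformation $\Phi\to\Phi'$ extends uniquely to $\overline\Phi\to\overline{\Phi'}$, because $R$ occurs only positively in link formulae.

(iii) One direction is clear. For the other, let $\bE$ be a modal pretopos. We show first that $\eta$ is conservative. Since $\eta$ is faithful, it reflects monos. So let $m:X'\to X$ be a mono with $\eta(m)$ invertible. Then $m$ is bijective, and $R(m)$ is onto for every transition $R$.

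Suppose that $m$ is not invertible. By the completeness theorem for coherent categories~\cite{MR}, there is a coherent functor $H:\bE\to\Set$ such that $H(m)$ is not onto. If $Z$ is inert, so is $X\times Z$, and $m\times1_Z$ is invertible by (P2). This forces $H(Z)=\emptyset$. By Lemma~\ref{lem:points}, $H$ is isomorphic to a transition, which is a contradiction.

Thus $\eta$ is conservative, and it is fully faithful by Lemma~\ref{lem:full}. It reflects quotients: if $q$ factors as a regular epi followed by a mono $m$ and $\eta(q)$ is a quotient, then $\eta(m)$ is invertible, and so is $m$.

Finally, we apply Lemma~\ref{lem:generation} to the essential image of $\eta$. This class is closed under $\cM$-subobjects and disjoint unions. It is closed under quotients, because a quotient is determined by its kernel and $\bE$ has a quotient for each kernel. It is closed under cuts and finite lifts by fullness, (P3), (P4) and Lemma~\ref{lem:values}. So $\eta$ is essentially surjective.
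\end{proof}

In Example~3, the completion of the category of finite sets is the category of finite Kripke frames.

\section{The Duality Theorem}\label{sec:duality}

An \emph{ultrafunctor} between categories of models is a functor that commutes with ultraproducts up to specified coherent isomorphisms. Its transformations are required to respect these isomorphisms. We use the following theorem of Makkai~\cite{Makkai,Lurie}: \emph{evaluation is an equivalence between a small pretopos $\bP$ and the category of ultrafunctors from the models of $\bP$ to $\Set$.}

\begin{definition}
A \emph{uniform relational set} on $\bE$ is an ultrafunctor $K$ from the models of $\bE$ to $\Set$, together with a relation $K(R)\subseteq K(M)\times K(N)$ for each transition $R:M\to N$, such that:
\begin{enumerate}[(U1)]
\item $R\subseteq R'$ implies $K(R)\subseteq K(R')$;
\item $K((h\times k)R)=(Kh\times Kk)K(R)$ for all elementary embeddings $h,k$;
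\item $K(\prod_iR_i/\mathcal U)=\prod_iK(R_i)/\mathcal U$ for every ultrafilter $\mathcal U$.
\end{enumerate}
The arrows of the category $\Unif(\bE)$ of uniform relational sets are the transformations of ultrafunctors that preserve the relations.
\end{definition}

An object $(X,\rho)$ of $\Eb$ gives a uniform relational set, by $M\mapsto X_M$ and $R\mapsto\rho(R)$. Condition (U2) holds because a finite definable set acquires no new points in an elementary extension.

\begin{theorem}\label{thm:strong}
For every small modal category $\bE$, evaluation is an equivalence of categories $\Eb\to\Unif(\bE)$. Hence, giving $\Unif(\bE)$ the corresponding modal structure, evaluation $\bE\to\Unif(\bE)$ is an equivalence iff $\bE$ is a modal pretopos.
\end{theorem}

This modal structure needs no reference to $\Eb$. Finite limits, factorizations, joins and quotients are computed on each model and each transition. On $\lambda^+$-saturated models, $\Diamond$ is given by the counterpart clause.

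\begin{proof}
The functor is fully faithful, by Makkai's theorem and the definition of the arrows of $\Eb$. Let $K$ be a uniform relational set. By Makkai's theorem again, we may suppose that $K(M)=X_M$ for some $X\in\bP(\bE)$.

{\bf The relation is given by a link formula.} We use the standard separation argument. Consider the structures $(M,N,R,a,b)$, where $R:M\to N$ is a transition, $a\in X_M$ and $b\in X_N$. Let $\mathcal A$ be the class of those with $(a,b)\in K(R)$, and let $\mathcal B$ be the class of the others. Both are closed under ultraproducts by (U3). A homomorphism of such structures is a pair of elementary embeddings with $(h\times k)R\subseteq R'$. By (U1) and (U2), there is none from a member of $\mathcal A$ to a member of $\mathcal B$.

Fix a member $\mathfrak a$ of $\mathcal A$. Its positive existential theory has no model in $\mathcal B$, since $\mathfrak a$ would map homomorphically into an ultrapower of such a model. As $\mathcal B$ is closed under ultraproducts, a single positive existential formula $\theta_{\mathfrak a}$ is true in $\mathfrak a$ and false throughout $\mathcal B$. As $\mathcal A$ is closed under ultraproducts, a finite disjunction of the $\theta_{\mathfrak a}$ defines $\mathcal A$. By (T1) and (T2), a conjunction of atoms $uRv$ can be merged into one. So this disjunction is equivalent to a link formula $\rho$.

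{\bf The link formula can be made finitary.} Take a disjunct~\eqref{eq:link} of $\rho$, and suppose that $\varphi(a,u)$, $uRv$ and $\psi(b,v)$ hold for some transition $R:M\to N$. If $\varphi(-,u)$ were infinite, it would have a new solution $a'$ in some elementary extension $h:M\to M'$. Then $(a',b)$ would lie in $\rho((h\times1)R)$, contradicting (U2). So $\varphi(-,u)$ is finite, and likewise $\psi(-,v)$.

By compactness, a single $n$ bounds the sizes of these sets in all such situations. We may therefore replace $\varphi(x,u)$ by $\varphi(x,u)\wedge\exists^{\le n}x'\,\varphi(x',u)$, and similarly for $\psi$, without changing $\rho(R)$. Thus $K$ comes from $\Eb$.

The last assertion follows from Theorem~\ref{thm:completion}(iii).
\end{proof}

\begin{remark}
The total relation on an infinite sort satisfies (U1) and (U3), but not (U2). It is the preservation of direct images that singles out \emph{finite} lifts.
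\end{remark}

We now describe morphisms dually. For a morphism $I:\bE\to\bF$, write $M\rE$ and $R\rE$ for the \emph{reducts} $M\circ I$ and $R\circ I$ of a model and of a transition of $\bF$. The following lemma plays the role of the back condition for p-morphisms of Kripke frames.

\begin{lemma}\label{lem:back}
Let $M$ be a model of $\bF$ and let $R:M\rE\to N$ be a transition of $\bE$. There are a transition $R':M'\to N'$ of $\bF$ and elementary embeddings $h:M\to M'$ and $k:N\to N'\rE$ such that $(h\times k)R\subseteq R'\rE$.
\end{lemma}

\begin{proof}
Add to the theory of the transitions of $\bF$ the elementary diagram of $M$ on the source side, that of $N$ on the target side, and the sentences $aRb$ for the pairs in $R$.

A finite part involves pairs $(a_1,b_1),\dots,(a_n,b_n)$ and finitely many sentences about $N$. Quantifying the other constants existentially, and recording any repetitions among the $b_i$, we sum these sentences up in one subobject $S$ with $\bar b\in S$. By (T1) and (T4) we have $\bar a\in\Diamond S$ in $M\rE$, that is, $\bar a\in\Diamond IS$ in $M$. Lemma~\ref{lem:witness}, applied to a $\lambda^+$-saturated extension of $M$, gives a model of the finite part. We conclude by compactness.
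\end{proof}

Define a \emph{p-morphism} $V$ from the models of $\bF$ to those of $\bE$ to be an ultrafunctor, together with a transition $VR:VM\to VN$ for each transition $R:M\to N$. We require $V$ to preserve inclusions, direct images and ultraproducts of transitions. We also require the conclusion of Lemma~\ref{lem:back} to hold with $V$ in place of the reduct. An arrow $V\to V'$ is a transformation of ultrafunctors mapping each $VR$ into $V'R$.

\begin{theorem}\label{thm:duality}
Let $\bE$ and $\bF$ be small modal pretoposes. Taking reducts gives an equivalence between the category of morphisms $\bE\to\bF$ and the category of p-morphisms from the models of $\bF$ to the models of $\bE$.
\end{theorem}

\begin{proof}
Reducts form a p-morphism by Lemma~\ref{lem:back}. Conversely, given $V$, each $X\in\bE$ defines a uniform relational set on $\bF$, by $M\mapsto X_{VM}$ and $R\mapsto(VR)(X)$. By Theorem~\ref{thm:strong} this gives a functor $I:\bE\to\bF$, and $V$ is isomorphic to the reduct along $I$. By the same theorem, the arrows $V\to V'$ correspond exactly to the natural transformations $I\to I'$.

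The functor $I$ preserves finite limits, factorizations, joins and quotients, since these are computed on models and transitions. It remains to compare $I\Diamond S$ with $\Diamond IS$, which we may do in a $\lambda^+$-saturated model $M$ of $\bF$. Its reduct $VM$ is $\lambda^+$-saturated too.

If $a\in\Diamond IS$, Lemma~\ref{lem:witness} gives a transition $R$ from $M$ and $b\in IS$ with $aRb$. Then (T4) for $VR$ gives $a\in I\Diamond S$. If $a\in I\Diamond S$, Lemma~\ref{lem:witness} gives a transition $R$ from $VM$ and $b\in S$ with $aRb$. The back condition provides $R',h,k$ with $h(a)R'k(b)$ and $k(b)\in IS$. Hence $h(a)\in\Diamond IS$, and so $a\in\Diamond IS$.
\end{proof}

\section{The Conceptual Completeness Theorem}\label{sec:cc}

A morphism $I:\bE\to\bF$ induces a morphism $\overline I:\Eb\to\Fb$, obtained by applying $I$ to the ingredients of link formulae. It satisfies $\overline I\circ\eta\cong\eta\circ I$. The following theorem makes no mention of ultraproducts.

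\begin{theorem}\label{thm:cc}
For a morphism $I:\bE\to\bF$ of small modal categories, the following are equivalent:
\begin{enumerate}[(i)]
\item the reduct functor $\Mod(\bF,\bG)\to\Mod(\bE,\bG)$ is an equivalence for every graph $\bG$;
\item $\overline I:\Eb\to\Fb$ is an equivalence.
\end{enumerate}
\end{theorem}

The implication from (ii) to (i) follows from Theorem~\ref{thm:completion}(ii). We now assume (i). Replacing $\bF$ by an equivalent category, we may suppose that $I$ is injective on objects. Let $\Sigma$ be the set of the sorts $IX$, and write $\Sigma(M)$ for the part of a model $M$ of $\bF$ lying in these sorts.

By (i), the canonical model of $\bE$ is isomorphic to a reduct. Therefore:
\begin{enumerate}
\item[$(*)$] up to isomorphism, every special model of $\bE$, and every $\lambda$-small transition between two such models, is a reduct.
\end{enumerate}

The next proof adapts the bisimulation products used to prove interpolation in propositional modal logic~\cite{Marx}.

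\begin{lemma}\label{lem:sub}
The map $I:\Sub(X)\to\Sub(IX)$ is bijective for every $X\in\bE$.
\end{lemma}

\begin{proof}
Injectivity follows from $(*)$. For surjectivity we build a graph $\bH$. Its vertices are the triples $(M_1,M_2,h)$, where $M_1,M_2$ are vertices of $\bG(\bF)$ and $h:M_1\rE\to M_2\rE$ is an isomorphism. An arrow $(M_1,M_2,h)\to(N_1,N_2,k)$ consists of transitions $R_i:M_i\to N_i$ of $\bF$ (for $i=1,2$) and a transition $R:M_1\rE\to N_1\rE$ of $\bE$ with
\begin{equation}\label{eq:span}
R\subseteq R_1\rE,\qquad (h\times k)R\subseteq R_2\rE .
\end{equation}

We claim that, for every vertex $(M_1,M_2,h)$, every arrow $R_1:M_1\to N_1$ of $\bG(\bF)$ is part of an arrow of $\bH$ from that vertex with $R=R_1\rE$. Apply Lemma~\ref{lem:back} to $M_2$ and $(h\times1)R$. We get a transition $R':M'\to N'$ with $M_2\prec M'$, and an elementary embedding $k_0:N_1\rE\to N'\rE$ with $(h\times k_0)R\subseteq R'\rE$.

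Relocate $R'$, taking $R_0=(h\times k_0)R$. On the source side use the identity map into $M_2$, and on the target side use some partial elementary map $j$ into a vertex $N_2$ of $\bG(\bF)$. This gives $R_2:M_2\to N_2$. The composite $j\circ k_0$ is a $\lambda$-small partial elementary map from $N_1\rE$ to $N_2\rE$. By (S2) and (S3) it extends to an isomorphism $k$. Then~\eqref{eq:span} holds, and the claim is proved. The symmetric claim, starting from $R_2$, is proved in the same way.

By these claims and Lemma~\ref{lem:witness}, three families over $\bH$ satisfy (W). The $M_i$ and $R_i$ form counterpart models $\Psi_i$ of $\bF$, for $i=1,2$. The $M_1\rE$ and $R$ form a counterpart model $\Phi$ of $\bE$. By~\eqref{eq:span}, the identities and the maps $h$ are natural transformations
\[
\Psi_1\rE\longleftarrow\Phi\longrightarrow\Psi_2\rE .
\]
By (i), this span is isomorphic to the reduct of a span $\Psi_1\leftarrow\Psi\to\Psi_2$. At the vertex $(M_1,M_2,h)$ we obtain elementary embeddings $j_i$ of a single model of $\bF$ into $M_i$. On the sorts in $\Sigma$, the map $j_1$ is bijective and $j_2=h\circ j_1$. Hence $h$ preserves all formulae of $\bF$.

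Now let $a_1,a_2$ be elements of sort $IX$ in special models of $\bF$, with the same type in the language of $\bE$. By (S3), some isomorphism between the reducts sends $a_1$ to $a_2$. So they have the same type in the language of $\bF$. This says that the Stone dual of $\Sub(X)\to\Sub(IX)$ is injective, so the map itself is surjective.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $M,N$ be special models of $\bF$. Every $\lambda$-small transition $R:M\rE\to N\rE$ is the reduct of a $\lambda$-small transition $M\to N$.
\end{lemma}

\begin{proof}
By $(*)$, there are a transition $R':M'\to N'$ of $\bF$ and isomorphisms $h:M'\rE\to M\rE$ and $k:N'\rE\to N\rE$ carrying $R'\rE$ onto $R$. By Lemma~\ref{lem:sub}, $h$ and $k$ are partial elementary maps for $\bF$. Relocate $R'$ along them, with $R_0=R'\rE$. In the notation of Lemma~\ref{lem:reloc} we have $R_0\subseteq R_1\rE\subseteq R'\rE=R_0$. So the reduct of the relocated transition is exactly $R$.
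\end{proof}

\begin{lemma}\label{lem:iso}
If $M_1,M_2$ are special models of $\bF$, every isomorphism $M_1\rE\to M_2\rE$ extends to exactly one isomorphism $M_1\to M_2$.
\end{lemma}

\begin{proof}
{\bf Existence.} Keep only those arrows of $\bH$ for which both inclusions in~\eqref{eq:span} are equalities. Then $\Psi_1$ and $\Psi_2$ still satisfy (W). Indeed, given a vertex $(M_1,M_2,h)$ and a $\lambda$-small $R_1:M_1\to N_1$, take $N_2=N_1$ and $k=1$, and obtain $R_2$ by applying Lemma~\ref{lem:exact} to $(h\times1)(R_1\rE)$. The other side is symmetric. Over this subgraph, the maps $h$ form an isomorphism $\Psi_1\rE\to\Psi_2\rE$. By (i), it is the reduct of an isomorphism $\Psi_1\to\Psi_2$.

{\bf Uniqueness.} Let $\sigma$ be an automorphism of a vertex $M$ of $\bG(\bF)$ fixing $\Sigma(M)$ pointwise. Regard $\sigma$ as a family of automorphisms, equal to the identity at the other vertices. Transporting the transitions of the canonical model $\Psi$ of $\bF$ along $\sigma$ gives a counterpart model $\Psi^\sigma$. It has the same reduct as $\Psi$, and $\sigma$ is an isomorphism $\Psi\to\Psi^\sigma$.

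Now duplicate each arrow of $\bG(\bF)$, and consider two counterpart models over the new graph. The first uses $\Psi$ on both copies of each arrow. The second uses $\Psi$ on the first copy and $\Psi^\sigma$ on the second. They have the same reduct, so by (i) there is a natural transformation $\theta$ from the first to the second whose reduct is the identity. The family $\theta$ is then both a transformation $\Psi\to\Psi$ and a transformation $\Psi\to\Psi^\sigma$. Since the reduct functor over $\bG(\bF)$ is faithful, we get both $\theta=1$ and $\theta=\sigma$.
\end{proof}

The following lemma belongs to classical model theory. It is a form of Gaifman's coordinatization theorem~\cite{Gaifman}, \cite[\S12.5]{Hodges}; see also the appendix of~\cite{CH}. We include a proof, since we need it for special models in a many-sorted language of arbitrary size.

\begin{lemma}\label{lem:gaifman}
Let $T$ be a first-order theory in a $\lambda$-small language, and let $\Sigma$ be a set of sorts. Suppose that, for special models $M_1,M_2$ of $T$, every elementary bijection $\Sigma(M_1)\to\Sigma(M_2)$ extends to exactly one isomorphism. Then every element of every model $M$ of $T$ is definable over $\Sigma(M)$.
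\end{lemma}

\begin{proof}
We first show that \emph{every formula $\varphi(x,b)$, with $x$ a tuple of $\Sigma$-variables and $b$ a tuple from $M$, is equivalent to a formula with parameters in $\Sigma(M)$}. Suppose that this fails. Then it also fails in every $M_1\succ M$. So, by compactness, there is a complete type $q(x)$ over $\Sigma(M_1)$ that is consistent over $M_1$ both with $\varphi(x,b)$ and with $\neg\varphi(x,b)$.

Consider triples $(M_1,M_2,h)$, where $M_1\succ M$ and $h$ is a partial elementary map from $\Sigma(M_1)$ to $\Sigma(M_2)$. By passing to elementary extensions, we can add any elements of these sorts to the domain or to the range of $h$. Given a tuple $c$ in $M_2$ of the sorts of $b$, we can also proceed as follows. Make $h$ total on $\Sigma(M_1)$, take $q$ as above, and realize $h(q)$ by some $x_2$ in an extension of $M_2$. Then realize $q$ by some $x_1$ in an extension of $M_1$, so that $\varphi(x_1,b)$ and $\varphi(x_2,c)$ have opposite truth values. Finally, extend $h$ by $x_1\mapsto x_2$.

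Start from $(M,M,\emptyset)$ and perform $\omega$ rounds. Each round is a transfinite chain dealing with all the elements and tuples present at its start. In the union, $h$ is an elementary bijection $\Sigma(M_1)\to\Sigma(M_2)$, and
\[
\forall c\,\exists x\;\neg\bigl(\varphi(x,b)\leftrightarrow\varphi(h(x),c)\bigr).
\]
These are first-order properties of $(M_1,M_2,h,b)$, so they hold in a special structure. There, $h$ cannot extend to an isomorphism, because the image of $b$ would violate the displayed sentence. This contradiction proves the first assertion.

The assertion has the following consequence. Let $M'\prec M''$ be models of $T$, and let $f:M'\to M''$ be an elementary embedding fixing $\Sigma(M')$. Then the union of $f$ and the identity of $\Sigma(M'')$ is elementary. Indeed, if $\varphi(x,b)$ is equivalent to $\psi(x,a)$ with $a$ in $\Sigma(M')$, then so is $\varphi(x,f(b))$.

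Suppose now that $b\in M$ is not definable over $\Sigma(M)$. Put $M_0=M$. There is an elementary embedding $f_0:M_0\to M_1\succ M_0$ that fixes $\Sigma(M_0)$ and moves $b$. By the previous paragraph, we can choose inductively elementary embeddings $f_{n+1}:M_{n+1}\to M_{n+2}\succ M_{n+1}$ that extend $f_n^{-1}$ and fix $\Sigma(M_{n+1})$. The union of the $f_{2n}$ is an automorphism of $\bigcup_nM_n$ that fixes the $\Sigma$-sorts and moves $b$. Passing to a special structure with the same properties contradicts uniqueness.
\end{proof}

\begin{lemma}\label{lem:vertices}
The functor $\bP(\bE)\to\bP(\bF)$ induced by $I$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:iso} and~\ref{lem:gaifman} and compactness, every object of $\bF$ is covered by finitely many definable partial functions on objects of the form $IX$. So every object of $\bP(\bF)$ is a quotient of a subobject of an object coming from $\bP(\bE)$. By Lemma~\ref{lem:sub}, the functor is bijective on subobject lattices. A morphism of pretoposes with these two properties is an equivalence~\cite[Ch.~7]{MR}.
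\end{proof}

We may now identify the models of $\bE$ with those of $\bF$, and likewise for elementary embeddings.

\begin{lemma}\label{lem:edges}
For all models $M,N$, the map $R\mapsto R\rE$ is an order isomorphism from the transitions $M\to N$ of $\bF$ to those of $\bE$.
\end{lemma}

\begin{proof}
Suppose that $R\rE\subseteq R'\rE$ and $R\not\subseteq R'$. This is a first-order property of $(M,N,R,R')$, so we may assume that $M,N$ are vertices of $\bG(\bF)$. Add a new arrow $M\to N$ to this graph, and extend the canonical model in two ways, labelling the new arrow by $R$ and by $R'$. The identity maps form a natural transformation from the first reduct to the second. By (i) it extends to $\bF$, and by Lemma~\ref{lem:vertices} the components of the extension are identities. So $R\subseteq R'$, a contradiction. Thus our map is an order embedding.

For surjectivity, let $R:M\to N$ be a transition of $\bE$. Assume first that $M,N$ are $\lambda$-small, and take special extensions $M^*\succ M$ and $N^*\succ N$. By Lemma~\ref{lem:exact}, $R$ is the reduct of a $\lambda$-small transition $R':M^*\to N^*$. By the first part of the proof, $R'$ is unique. It is therefore invariant under all automorphisms of $M^*$ over $M$ and of $N^*$ over $N$. An element of $M^*\setminus M$ has a non-algebraic type over $M$, so by (S2) and (S3) it has more than $\lambda$ conjugates. Hence it cannot be a first component of a pair in $R'$. The same argument applies to $N$. Thus $R'$ is a transition $M\to N$.

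In general, $(M,N,R)$ is the directed union of its $\lambda$-small elementary substructures $(M_i,N_i,R_i)$. Each $R_i$ is the reduct of some $R'_i$, which we regard as a transition $M\to N$. The $R_i'$ form a directed family by the first part of the proof. Their union is a transition of $\bF$ with reduct $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemmas~\ref{lem:vertices} and~\ref{lem:edges}, taking reducts identifies the models and transitions of $\bF$ with those of $\bE$. This identification respects inclusions, direct images and ultraproducts. So composition with it is an equivalence $\Unif(\bE)\to\Unif(\bF)$. It reflects quotients, since these are determined on models and transitions. Under the equivalences of Theorem~\ref{thm:strong}, this functor is $\overline I$.
\end{proof}

Call a modal category \emph{representable} if it has a conservative counterpart model. Small saturated modal categories and small modal pretoposes are representable, by Theorems~\ref{thm:GM} and~\ref{thm:completion}. Call a small modal category $\bE$ \emph{conceptually complete} if every morphism from $\bE$ to a small representable modal category that satisfies condition (i) of Theorem~\ref{thm:cc} is an equivalence. Representability is a natural restriction here, since otherwise the target could contain non-invertible arrows that all its counterpart models invert.

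\begin{corollary}\label{cor:cc}
A small modal category is conceptually complete iff it is a modal pretopos. In particular, a small saturated modal quasi-pretopos is conceptually complete iff it satisfies {\rm(P3)} and {\rm(P4)}.
\end{corollary}

\begin{proof}
If $\bE$ is conceptually complete, then $\eta:\bE\to\Eb$ is an equivalence by Theorem~\ref{thm:completion}(i) and (ii). So $\bE$ is a modal pretopos.

Conversely, let $\bE$ be a modal pretopos, and let $I:\bE\to\bF$ satisfy (i), with $\bF$ representable. A conservative counterpart model of $\bF$ factors through $\eta:\bF\to\Fb$. So this $\eta$ is conservative, and it is fully faithful by Lemma~\ref{lem:full}. The composite $\eta\circ I\cong\overline I\circ\eta$ is an equivalence by Theorems~\ref{thm:completion}(iii) and~\ref{thm:cc}. Hence $I$ is an equivalence.
\end{proof}

\section{Conclusion and Further Developments}\label{sec:conclusion}

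Modal pretoposes play for counterpart semantics the role that pretoposes play for classical semantics. They are described by a short list of axioms, they are exactly the conceptually complete modal categories, and they are recovered from their models together with their morphisms. The following questions remain open.

\begin{enumerate}[1.]
\item Like the treatment of quotients in~\cite{GM}, our results concern the Boolean case. Complements are used both in cuts and in full covers, and it is not clear what should replace these notions in coherent modal logic.

\item Lemmas~\ref{lem:sub} and~\ref{lem:edges} use natural transformations that are not invertible. Which constructions must be added if one only assumes an equivalence between the \emph{groupoids} of counterpart models? Relative complements of counterpart relations are natural candidates.

\item The modal categories that embed in a power of the category of topological spaces are known~\cite{GMtop}. Is there a conceptual completeness theorem for their topological models?

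\item Theorem~\ref{thm:duality} does not say which abstract graphs with ultraproducts and direct images come from modal pretoposes. A characterization would give a first-order analogue of descriptive frames.
\end{enumerate}

\end{document}
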